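\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wto}{\stackrel{*}{\to}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title[A Wiener criterion for polarization]{A Wiener criterion for the minimum principle with application to Chebyshev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

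\begin{document}
\begin{abstract}
Reznikov, Saff and Vlasiuk proved that the polarization $P_K(\mu)=\inf_{A}U_K^\mu$ is weak$^*$ continuous when $A$ is $d$-regular and $K$ is $d$-Riesz-like, and deduced that limits of optimal $N$-point measures solve the continuous Chebyshev problem. We determine the exact scope of these statements. For a decreasing doubling kernel $f(|x-y|)$ and any compact set of positive capacity, each of them holds for all continuous weights if and only if Wiener's series diverges at every point of the set. For Riesz kernels with $p-2<s<p$ in $\R^p$ the same is true without weights. For an arbitrary lower semi-continuous kernel with finite Chebyshev constant we give a necessary and sufficient condition for continuity of $P_K$, and we identify all limits of asymptotically optimal measures. We also show that doubling cannot be omitted, even on $d$-regular sets, and that Riesz polarization on such sets is H\"older continuous.
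\end{abstract}
\maketitle

\section{Introduction}
Let $A\subset\R^p$ be a nonempty compact set. A \emph{measure} will mean a finite positive Borel measure on $A$, and $\|\mu\|$ is its mass. A \emph{kernel} is a lower semi-continuous function $K\colon A\times A\to(0,\infty]$, not necessarily symmetric. (A kernel that is only bounded below can be made positive by adding a constant.) The potential, the transposed potential and the \emph{$K$-polarization} of $\mu$ are
$$
U_K^\mu(y):=\int K(x,y)\dd\mu(x),\quad \check U_K^\mu(x):=\int K(x,z)\dd\mu(z),\quad P_K(\mu):=\inf_{y\in A}U_K^\mu(y).
$$
Convergence of measures, and continuity of $P_K$, refer to the weak$^*$ topology. When $K(x,y)=f(|x-y|)$ we use the subscript $f$, and when $f(t)=t^{-s}$ the subscript $s$.

\begin{defin}
An \emph{$N$-point measure} has the form $\frac1N\sum_{j=1}^N\delta_{x_j}$ with $x_j\in A$. The Chebyshev constants $\PP_K(A,N)$ and $T_K(A)$ are the suprema of $P_K$ over $N$-point measures and over probability measures, respectively. A probability measure that attains $T_K(A)$ \emph{solves the continuous problem}. A sequence $(\nu_N)$ of $N$-point measures is \emph{asymptotically optimal} if $P_K(\nu_N)\to T_K(A)$.
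\end{defin}

Ohtsuka \cite{Oht} showed that $\PP_K(A,N)\to T_K(A)$, so measures attaining $\PP_K(A,N)$ form an asymptotically optimal sequence. If $K$ is finite and continuous, then all limit measures of such a sequence solve the continuous problem \cite[Proposition 14.6.6]{BHS}. For singular kernels two results are available.

\begin{theorem}[Simanek, \cite{Sim}]\label{simanek}
Let $K(x,y)=f(|x-y|)$. Suppose that the equilibrium measure of $A$ is unique, that its support is $A$, and that its potential is a finite constant on all of $A$. Then every asymptotically optimal sequence converges to it.
\end{theorem}

Recall that a set $A$ of positive diameter is \emph{$d$-regular} if the Hausdorff measure $\HH_d(A\cap B(y,r))$ is comparable to $r^d$, uniformly for $y\in A$ and $0<r<\diam A$.

\begin{theorem}[Reznikov, Saff and Vlasiuk, \cite{RSV}]\label{rsv}
Let $A$ be $d$-regular. Let $f$ be positive, continuous and strictly decreasing, with $t^{d-\ep}f(t)$ increasing near $0$ for some $\ep\in(0,d)$. Then $P_f$ is continuous, and every limit of measures attaining $\PP_f(A,N)$ solves the continuous problem.
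\end{theorem}

The authors of \cite{RSV} record as unresolved whether the last conclusion holds for all symmetric integrable kernels on sets of positive capacity. Later developments can be found in \cite{BHS,HPS,BKMS}; we know of none that extends Theorem \ref{rsv} beyond the remark on separated unions at the end of \cite{RSV}.

In this paper we replace the hypotheses of Theorem \ref{rsv} by necessary and sufficient ones. Bounded $f$ give continuous kernels, so we leave them aside.

\begin{defin}
A \emph{profile} is a continuous non-increasing function $f\colon(0,\infty)\to(0,\infty)$ with $f(0):=f(0^+)=\infty$. It is \emph{doubling} if $\limsup_{t\to0}f(t/2)/f(t)<\infty$. A \emph{weight} is a positive continuous function $w$ on $A\times A$, and $wf$ denotes the kernel $w(x,y)f(|x-y|)$.
\end{defin}

Weighted kernels were used in polarization problems in \cite{BHRS}. Put $I(\mu):=\int U_f^\mu\dd\mu$. For a compact set $F$, let $\capa F$ be the reciprocal of the infimum of $I$ over probability measures on $F$. A Borel set $E\subset A$ is \emph{negligible} if $\sigma(E)=0$ whenever $U_f^\sigma$ is bounded on $A$. We write ``q.e.'' for ``outside a negligible set''.

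\begin{defin}
For $y\in A$ and $k\geqslant1$ let
$$
A_k(y):=\{z\in A\colon 2^{-k-1}\leqslant|z-y|\leqslant2^{-k}\},\qquad \gamma_k(y):=f(2^{-k})\capa A_k(y).
$$
We call $A$ an \emph{$f$-Wiener set} if $\sum_k\gamma_k(y)=\infty$ for every $y\in A$.
\end{defin}

For Riesz kernels this is the series in the classical Wiener test \cite[Chapter V]{Lan}. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a doubling profile and $A$ a compact set with $\capa A>0$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $A$ is an $f$-Wiener set.
\item For every weight $w$, the polarization $P_{wf}$ is continuous.
\item For every weight $w$, all limit measures of asymptotically optimal sequences solve the continuous problem for $wf$.
\item For every weight $w$, the continuous problem for $wf$ has a solution.
\end{enumerate}
\end{theorem}

Let $\HH_d^\infty(F)$ be the infimum of $\sum(\diam E_i)^d$ over countable covers of $F$.

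\begin{cor}\label{correg}
Let $f$ be a doubling profile and $d>0$. Statements \textup{(i)--(iv)} hold if
\begin{equation}\label{content}
\int_0^1f(t)t^{d-1}\dd t<\infty\quad\text{and}\quad\liminf_{r\to0}r^{-d}\,\HH_d^\infty(A\cap B(y,r))>0\ \text{ for all }y\in A.
\end{equation}
In particular, they hold on a $d$-regular set whenever $\capa A>0$.
\end{cor}

The unbounded functions in Theorem \ref{rsv} are doubling and satisfy the integral condition, so that theorem is a special case. The corollary also admits borderline profiles, such as $t^{-d}\log^{-2}(1/t)$ near $0$. With $d=1$ it applies to every nondegenerate continuum, for the logarithmic kernel and for Riesz kernels with $s<1$.

For subharmonic Riesz kernels the single weight $w\equiv1$ suffices, and Theorem \ref{simanek} needs no assumption on the support or on the potential.

\begin{theorem}\label{riesz}
Let $f(t)=t^{-s}$ with $\max(0,p-2)<s<p$, and let $\capa A>0$. Then every asymptotically optimal sequence converges to the equilibrium measure of $A$. Moreover, the following are equivalent: $A$ is an $f$-Wiener set; $P_s$ is continuous; the continuous problem has a solution.
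\end{theorem}

Thus the question of \cite{RSV} has a negative answer, even for Riesz kernels on closed Jordan domains. We show in Section \ref{secriesz} that on the cusp
\begin{equation}\label{cusp}
\{(u,v)\in\R^2\colon0\leqslant u\leqslant1,\ |v|\leqslant u^2\}
\end{equation}
the continuous problem has no solution when $1<s<2$. Next, doubling cannot be replaced by any restriction on the growth of $f$.

\begin{theorem}\label{nodoubling}
Let $h$ be any profile. In each of the following cases there is a smooth profile $f$ with $f\leqslant h$ near $0$ and $\int_0^1f<\infty$ that has the stated property.
\begin{enumerate}[\upshape(a)]
\item $A=[0,1]$, $f$ is strictly decreasing, and $P_f$ is discontinuous.
\item $A$ is a certain $1$-regular subset of $\R^2$, and the continuous problem has no solution.
\end{enumerate}
\end{theorem}

We now describe what is true for every kernel.

\begin{defin}
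Let $\CC_K$ be the set of $\vf\in C(A)$ such that $\vf\geqslant\check U_K^\sigma$ on $A$ for some probability measure $\sigma$. The \emph{relaxed polarization} is
$$
P_K^*(\mu):=\inf_{\vf\in\CC_K}\int\vf\dd\mu .
$$
\end{defin}

\begin{theorem}\label{general}
Let $K$ be any kernel with $T_K(A)<\infty$.
\begin{enumerate}[\upshape(a)]
\item $P_K$ is lower semi-continuous, and $P_K^*$ is its least upper semi-continuous majorant. The maximum of $P_K^*$ over probability measures is $T_K(A)$.
\item A probability measure $\nu$ is a limit measure of an asymptotically optimal sequence if and only if $P_K^*(\nu)=T_K(A)$.
\item $P_K$ is continuous if and only if for all $y\in A$ and $\ep>0$ some $\vf\in\CC_K$ satisfies $\vf\leqslant(1+\ep)K(\cdot,y)$ on $A$.
\end{enumerate}
If $K=wf$ for a weight $w$ and any profile $f$ with $\capa A>0$, then $T_K(A)<\infty$ and
\begin{equation}\label{qinf}
P_K^*(\mu)=\max\{M\colon U_K^\mu\geqslant M\text{ q.e.\ on }A\}.
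\end{equation}
\end{theorem}

So for $K=wf$, continuity of $P_K$ is \emph{equivalent} to the minimum principle of \cite{RSV}, which says that a lower bound for a potential valid q.e.\ on $A$ is valid everywhere on $A$. Finally, for Riesz kernels Theorem \ref{rsv} can be made quantitative. Let $\mathrm W_1(\mu,\nu)$ be the supremum of $\int\psi\dd(\mu-\nu)$ over $1$-Lipschitz functions $\psi$.

\begin{theorem}\label{holder}
Let $A$ be $d$-regular and $0<s<d$. There are $C,\alpha>0$ such that
$$
|P_s(\mu)-P_s(\nu)|\leqslant C\,\mathrm W_1(\mu,\nu)^\alpha
$$
for all probability measures $\mu,\nu$, and $0\leqslant T_s(A)-\PP_s(A,N)\leqslant CN^{-\alpha/(p+1)}$ for all $N$.
\end{theorem}

Several ideas below come from earlier work. Proving a minimum principle by averaging near a point, and deducing continuity from it, is the strategy of \cite{RSV}. We average against sums of capacitary measures of annuli, which is the classical device behind Wiener's test (see \cite{Lan}, and \cite{Han} for doubling Green functions). The minimax duality, and the relaxation of lower bounds to hold q.e., go back to Fuglede \cite{Fug65}. The uniqueness argument in Theorem \ref{riesz} adapts that of \cite{Sim}, and estimate \eqref{mazya} is modelled on Maz'ya's boundary estimate \cite{Maz}.

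\section{A minimum principle for doubling kernels}
Throughout this section $f$ is a profile. We first recall three standard facts.

\begin{lemma}[Ugaheri, \cite{Uga}]\label{ugaheri}
There is $\kappa=\kappa(p)\geqslant1$ such that $\sup_{\R^p}U_g^\sigma\leqslant\kappa\sup_{\supp\sigma}U_g^\sigma$ for every non-increasing $g\colon[0,\infty)\to[0,\infty]$ and every measure $\sigma\ne0$.
\end{lemma}
\begin{proof}
Cover $\R^p$ by $\kappa$ closed cones with vertex $x$, in each of which any two rays make an angle at most $\pi/3$. If the $i$-th cone meets $\supp\sigma$, let $z_i$ be a point of the intersection nearest to $x$. Every $z$ in this intersection has $|z-z_i|\leqslant|z-x|$. Hence $U_g^\sigma(x)\leqslant\sum_iU_g^\sigma(z_i)$.
\end{proof}

\begin{lemma}[Frostman; see {\cite[Theorem 2.4]{Fug60}}]\label{frostman}
Let $F\subset A$ be compact, $\capa F>0$, and let $g$ be positive and continuous. There is a measure $\lambda\neq0$ on $F$ with $U_f^\lambda\leqslant g$ on $\supp\lambda$ and $U_f^\lambda\geqslant g$ q.e.\ on $F$. For $g\equiv1$ one can take $\|\lambda\|=\capa F$.
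\end{lemma}

The cited theorem treats $g\equiv1$ for symmetric kernels. For general $g$, apply it to $f(|x-z|)/(g(x)g(z))$ and divide the resulting measure by $g$.

\begin{lemma}\label{contin}
Let $K=wf$ and let $U_f^\sigma$ be bounded on $A$. There is a measure $\sigma'$, with the same null sets as $\sigma$, such that $\check U_K^{\sigma'}\in C(A)$.
\end{lemma}
\begin{proof}
Put $g_j:=\max(f-j,0)$. By dominated convergence $U_{g_j}^\sigma\to0$ pointwise on $A$. By Egorov's theorem the convergence is uniform on compact sets $F_n$ with $\sigma(A\setminus F_n)<1/n$. For $\sigma_n:=\sigma|_{F_n}$, Lemma \ref{ugaheri} shows that $U_{g_j}^{\sigma_n}\to0$ uniformly on $A$ as $j\to\infty$. So $\check U_K^{\sigma_n}$ is a uniform limit of potentials of the continuous kernels $w\min(f,j)$. Take $\sigma':=\sum2^{-n}\sigma_n$.
\end{proof}

When $y$ is fixed we write $A_k$ and $\gamma_k$. We let $\lambda_k$ be the measure of Lemma \ref{frostman} for $F=A_k$ and $g\equiv1$, with $\lambda_k=0$ if $\capa A_k=0$. Then
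\begin{equation}\label{lambda}
\|\lambda_k\|=\capa A_k,\qquad U_f^{\lambda_k}\leqslant\kappa\text{ on }\R^p,\qquad U_f^{\lambda_k}\geqslant1\text{ q.e.\ on }A_k.
\end{equation}
For doubling $f$, we fix $D$ such that $f(t/2)\leqslant Df(t)$ for $0<t\leqslant\max(1,\diam A)$. Our minimum principle reads as follows.

\begin{theorem}\label{minpr}
Let $f$ be doubling, $K=wf$ and $y\in A$. Suppose that $U_K^\mu\geqslant M$ q.e.\ on $A$.
\begin{enumerate}[\upshape(a)]
\item If $\sum_k\gamma_k(y)=\infty$, then $U_K^\mu(y)\geqslant M$.
\item If $f(t)=t^{-s}$ and $w\equiv1$, then for some $c=c(p,s)>0$ and all $n\geqslant1$,
\begin{equation}\label{mazya}
\int\max(|x-y|,2^{-n-2})^{-s}\dd\mu(x)\geqslant M\Big(1-\exp\Big(-c\sum_{k=1}^n\gamma_k(y)\Big)\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $U_K^\mu(y)<\infty$, so that $\mu(\{y\})=0$. Given $m$, choose $n$ with $\Gamma:=\sum_{k=m}^n\gamma_k\geqslant1$ and set
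$$
\sigma_m:=\frac1\Gamma\sum_{k=m}^nf(2^{-k})\lambda_k .
$$
This is a probability measure on $\overline B(y,2^{-m})$ with bounded potential. It does not charge negligible sets, so
\begin{equation}\label{avg}
M\leqslant\int U_K^\mu\dd\sigma_m=\int\check U_K^{\sigma_m}\dd\mu .
\end{equation}
Let $x\in A$ and $t:=|x-y|>0$. The part of $\sigma_m$ outside $B(x,t/2)$ contributes at most $f(t/2)$ to $U_f^{\sigma_m}(x)$. The set $A_k$ can meet $B(x,t/2)$ only if $t/2<2^{-k}<3t$. This allows at most three indices $k$, and by \eqref{lambda} each contributes at most $\kappa f(t/2)$. Therefore
$$
\check U_K^{\sigma_m}(x)\leqslant(\max w)(1+3\kappa)D\,f(|x-y|).
$$
The right side is $\mu$-integrable and independent of $m$. Also $\check U_K^{\sigma_m}(x)\to K(x,y)$ for $x\neq y$. Dominated convergence in \eqref{avg} gives $M\leqslant U_K^\mu(y)$.

(b) Since $\capa A_k\leqslant(\diam A_k)^s$, we have $\gamma_k\leqslant2^s$. Let $c>0$ satisfy $\exp(c2^s)\leqslant3/2$. For $k\in\mathbb Z$ put
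$$
\Theta_k:=\exp\Big(-c\sum_{\max(k,0)<i\leqslant n}\gamma_i\Big),\qquad\theta_k:=\Theta_k-\Theta_{k-1}.
$$
Then $\Theta_k\leqslant\Theta_{k+1}\leqslant\frac32\Theta_k$. Moreover $\theta_k\leqslant c\gamma_k\Theta_k$ for $1\leqslant k\leqslant n$, and $\theta_k=0$ for other $k$. Define $\sigma:=\sum\theta_k\lambda_k/\capa A_k$, the sum being over $k$ with $\theta_k>0$. Its mass is $1-\Theta_0$.

Let $x\ne y$ and $t:=|x-y|$. Choose $j\in\mathbb Z$ with $2^{-j-1}<t\leqslant2^{-j}$, and put $\Theta:=\Theta_{j+1}$. We split $t^sU_s^\sigma(x)$ into three parts.
\begin{itemize}
\item If $k\leqslant j-3$, then $\dist(x,A_k)\geqslant3t$. These terms contribute at most $3^{-s}\Theta$ in total.
\item If $j-2\leqslant k\leqslant j+1$, then by \eqref{lambda} the $k$-th term contributes at most $t^sc\kappa\Theta2^{ks}\leqslant c\kappa2^s\Theta$.
\item If $k=j+1+i$ with $i\geqslant1$, then $\dist(x,A_k)\geqslant(1-2^{-i})t$, and $(1-2^{-i})^{-s}\leqslant1+C_s2^{-i}$. These $\theta_k$ add up to $1-\Theta$, and $\theta_k\leqslant c2^s(3/2)^i\Theta$. The total contribution is at most $1-\Theta+3C_sc2^s\Theta$.
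\end{itemize}
Thus $t^sU_s^\sigma(x)\leqslant1-\Theta(1-3^{-s}-Cc)$ with $C=C(p,s)$. This is at most $1$ when $c$ is small enough.

If $|x-y|\leqslant\delta:=2^{-n-2}$, then $\dist(x,\supp\sigma)\geqslant\delta$, so $U_s^\sigma(x)\leqslant\delta^{-s}$. Hence $U_s^\sigma(x)\leqslant\max(|x-y|,\delta)^{-s}$ for all $x$. Now \eqref{mazya} follows from $M\|\sigma\|\leqslant\int U_s^\mu\dd\sigma=\int U_s^\sigma\dd\mu$.
\end{proof}

The next lemma verifies Wiener's condition. It does not use doubling.

\begin{lemma}\label{thick}
Let $\int_0^1f(t)t^{d-1}\dd t<\infty$, and put $a_j:=2^{-jd}f(2^{-j})$ and $R_m:=\sum_{j\geqslant m}a_j$. Suppose that $\HH_d^\infty(A\cap B(y,2^{-m}))\geqslant c_02^{-md}$ for $m\geqslant m_0\geqslant1$. Then there are $L$ and $c_1>0$, depending only on $c_0,d,p$, such that
\begin{equation}\label{block}
\sum_{k=m}^{m+L-1}\gamma_k(y)\geqslant c_1\frac{a_m}{R_m},\qquad m\geqslant m_0.
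\end{equation}
In particular, $\sum_k\gamma_k(y)=\infty$.
\end{lemma}
\begin{proof}
The integral condition gives $R_m<\infty$. Choose $L$ with $2^{(1-L)d}\leqslant c_0/2$. The set $A\cap B(y,2^{-m})$ is covered by $B(y,2^{-m-L})$ and $A_m,\dots,A_{m+L-1}$. So one of these $A_k$ has $\HH_d^\infty(A_k)\geqslant c_02^{-kd}/(2L)$.

Frostman's lemma \cite[Theorem 8.8]{Mat} provides a measure $\tau$ on $A_k$ with $\tau(\overline B(x,r))\leqslant r^d$ for all $x,r$, and with mass at least a constant multiple of $\HH_d^\infty(A_k)$. Thus $\|\tau\|\geqslant c_22^{-kd}$. For $x\in A_k$,
$$
U_f^\tau(x)\leqslant\sum_{j\geqslant k-1}f(2^{-j-1})\,\tau(\overline B(x,2^{-j}))\leqslant2^dR_k .
$$
Hence $\capa A_k\geqslant\|\tau\|^2/I(\tau)\geqslant\|\tau\|/(2^dR_k)$, and so $\gamma_k\geqslant c_22^{-d}a_k/R_k$. Since $a_k\geqslant2^{-dL}a_m$ and $R_k\leqslant R_m$, we obtain \eqref{block}. Finally, $\sum_{m\geqslant n}a_m/R_m\geqslant1$ for every $n$, so $\sum a_m/R_m$ diverges.
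\end{proof}

\section{Proof of Theorem \ref{general} and Theorem \ref{main}}
We need two duality lemmas. For a given kernel $K$, fix continuous functions $K_n$ increasing to $K$.

\begin{lemma}\label{sep}
Let $\DD\subset C(A)$ be nonempty and convex, and let $h\colon A\to(-\infty,\infty]$ be lower semi-continuous. If no $\vf\in\DD$ satisfies $\vf<h$ on $A$, then some probability measure $\mu$ satisfies $\int h\dd\mu\leqslant\inf_{\vf\in\DD}\int\vf\dd\mu$.
\end{lemma}
\begin{proof}
The set $\mathcal O:=\{\psi\in C(A)\colon\psi<h\}$ is nonempty, open, convex and disjoint from $\DD$. By the Hahn--Banach theorem there is a signed measure $\mu\ne0$ with $\int\psi\dd\mu\leqslant\int\vf\dd\mu$ for $\psi\in\mathcal O$ and $\vf\in\DD$. Subtracting a nonnegative continuous function preserves $\mathcal O$, so $\mu\geqslant0$. Normalize $\mu$ and take the supremum over $\psi$.
\end{proof}

\begin{lemma}\label{minimax}
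If $\vf\in C(A)$ and $P_K(\nu)\leqslant\int\vf\dd\nu$ for all probability measures $\nu$, then $\vf\in\CC_K$.
\end{lemma}
\begin{proof}
For each $n$ there is a probability measure $\sigma_n$ with $\check U_{K_n}^{\sigma_n}<\vf+1/n$. Otherwise Lemma \ref{sep} would give a probability measure $\nu$ with
$$
\int\vf\dd\nu+\frac1n\leqslant\inf_{\|\sigma\|=1}\int U_{K_n}^\nu\dd\sigma=P_{K_n}(\nu)\leqslant P_K(\nu).
$$
A limit measure $\sigma$ of $(\sigma_n)$ satisfies $\check U_{K_m}^\sigma\leqslant\vf$ for every $m$. By monotone convergence, $\check U_K^\sigma\leqslant\vf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write $P$, $P^*$ and $T$ for $P_K$, $P_K^*$ and $T_K(A)$.

(a) Each $P_{K_n}$ is continuous, and $P=\sup_nP_{K_n}$ by compactness of $A$. So $P$ is lower semi-continuous. As an infimum of continuous functions, $P^*$ is upper semi-continuous. If $\vf\geqslant\check U_K^\sigma$ and $\|\sigma\|=1$, then $P(\mu)\leqslant\int U_K^\mu\dd\sigma\leqslant\int\vf\dd\mu$. By Lemma \ref{minimax} the constant $T$ lies in $\CC_K$. Thus
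$$
P(\mu)\leqslant P^*(\mu)\leqslant T\|\mu\|,
$$
and $P^*$ attains the maximum $T$ on the compact set of probability measures.

Let $0<M<P^*(\mu)$. We claim that $\mu$ lies in the closure of the nonempty convex set $\mathcal M:=\{\nu\colon P(\nu)\geqslant M\}$. If not, some $\vf\in C(A)$ has $\int\vf\dd\mu<\inf_{\nu\in\mathcal M}\int\vf\dd\nu$. Adding a positive measure preserves $\mathcal M$, so $\vf\geqslant0$. The infimum is therefore positive, and we scale $\vf$ to make it equal to $M$. For $\nu\ne0$ we have $0<P(\nu)<\infty$ and $M\nu/P(\nu)\in\mathcal M$, whence $\int\vf\dd\nu\geqslant P(\nu)$. Lemma \ref{minimax} gives $\vf\in\CC_K$. Then $P^*(\mu)\leqslant\int\vf\dd\mu<M$, a contradiction.

Bounded sets of measures are metrizable, so for every $\mu$ there are measures
\begin{equation}\label{recovery}
\mu_n\wto\mu\quad\text{with}\quad P(\mu_n)\to P^*(\mu).
\end{equation}
This proves (a).

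(b) If $(\nu_N)$ is asymptotically optimal and $\nu$ is a limit measure, then $P^*(\nu)\geqslant T$ by upper semi-continuity. Conversely, let $P^*(\nu)=T$. Take $\mu_n\wto\nu$ as in \eqref{recovery}, normalized to have mass one. For each $n$ choose $N$-point measures $\nu_{n,N}\wto\mu_n$ as $N\to\infty$. By (a), $\liminf_NP(\nu_{n,N})\geqslant P(\mu_n)$. If $n(N)\to\infty$ slowly enough, then $\nu_{n(N),N}\wto\nu$ and $P(\nu_{n(N),N})\to T$.

(c) By (a), $P$ is continuous if and only if $P=P^*$. The condition in (c) gives $P^*(\mu)\leqslant(1+\ep)U_K^\mu(y)$ for all $y$ and $\ep$, so it implies $P^*=P$. Suppose it fails for some $y$ and $\ep$. Lemma \ref{sep} with $\DD=\CC_K$ gives a probability measure $\mu$ with $(1+\ep)U_K^\mu(y)\leqslant P^*(\mu)$. Since $0<P^*(\mu)<\infty$, it follows that $P(\mu)<P^*(\mu)$.

Finally, let $K=wf$ and $\capa A>0$. By Lemmas \ref{ugaheri} and \ref{frostman} some probability measure has bounded potential, so $T<\infty$. Suppose that $U_K^\mu\geqslant M$ q.e., and let $\vf\in\CC_K$ with corresponding measure $\sigma$. Then $U_f^\sigma$ is bounded, so $\int\vf\dd\mu\geqslant\int U_K^\mu\dd\sigma\geqslant M$. Thus $P^*(\mu)\geqslant M$.

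It remains to see that $E:=\{U_K^\mu<P^*(\mu)\}$ is negligible. Otherwise Lemma \ref{contin} yields a probability measure $\sigma$ carried by $E$ with $\check U_K^\sigma\in C(A)$. This function belongs to $\CC_K$, so $P^*(\mu)\leqslant\int U_K^\mu\dd\sigma<P^*(\mu)$, which is absurd. This proves \eqref{qinf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Theorem \ref{minpr}(a) and \eqref{qinf} give $P_{wf}=P_{wf}^*$, which is (ii). The implication (ii)$\Rightarrow$(iii) is immediate. Also (iii)$\Rightarrow$(iv), because asymptotically optimal sequences exist and have limit measures.

Suppose now that $\sum\gamma_k(y)<\infty$ for some $y\in A$. We construct a weight for which (iv) fails. Choose $m$ with
\begin{equation}\label{tail}
D\sum_{k\geqslant m}\gamma_k\leqslant\frac13,
\end{equation}
and put $B:=B(y,2^{-m})$. Take a continuous $g\colon A\to(0,1]$ with $g(y)=1$ and $g=1/(3\kappa)$ on $A\setminus B$.

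\smallskip
\noindent\textbf{Step 1.} \emph{If $U_f^\tau\leqslant g$ on $\supp\tau$, then $U_f^\tau(y)\leqslant2/3$.}

Such a measure $\tau$ has no atoms. Since $I(\tau|_{A_k})\leqslant\tau(A_k)$, the definition of capacity gives $\tau(A_k)\leqslant\capa A_k$. So $\tau|_B$ contributes at most $\sum_{k\geqslant m}f(2^{-k-1})\capa A_k\leqslant1/3$ to $U_f^\tau(y)$. The potential of $\tau|_{A\setminus B}$ is at most $1/(3\kappa)$ on the support of that measure. By Lemma \ref{ugaheri} it is at most $1/3$ at $y$.

\smallskip
\noindent\textbf{Step 2.} \emph{The weight.}

Let $\lambda$ be given by Lemma \ref{frostman} for $F=A$ and this $g$, and let $S:=\supp\lambda$. By Lemmas \ref{ugaheri} and \ref{contin} there is a measure $\sigma$ with $\supp\sigma=S$ and $U_f^\sigma\in C(A)$. We scale it so that $\int g\dd\sigma=1$. Define
$$
\ell(x):=U_f^\sigma(x)+\dist(x,S),\qquad w(x,z):=\frac1{\ell(x)g(z)},\qquad K:=wf.
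$$
For every measure $\tau$ we have $U_K^{\ell\tau}=U_f^\tau/g$. In particular $P_K^*(\ell\lambda)\geqslant1$ by \eqref{qinf}, while
$$
\|\ell\lambda\|=\int U_f^\sigma\dd\lambda=\int U_f^\lambda\dd\sigma\leqslant1 .
$$
Theorem \ref{general}(a) now gives $T_K(A)\geqslant1$.

\smallskip
\noindent\textbf{Step 3.} \emph{There is no solution.}

Suppose that $\nu=\ell\tau$ solves the continuous problem. Then $U_f^\tau\geqslant g$ everywhere on $A$, and
$$
1=\int\ell\dd\tau\geqslant\int U_f^\sigma\dd\tau=\int U_f^\tau\dd\sigma\geqslant\int g\dd\sigma=1 .
$$
Equality forces $\supp\tau\subset S$, and $U_f^\tau=g$ almost everywhere with respect to $\sigma$. By lower semi-continuity, $U_f^\tau\leqslant g$ on $S$. Step 1 gives $U_f^\tau(y)\leqslant2/3<g(y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{correg}]
Under \eqref{content}, Lemma \ref{thick} shows that $A$ is an $f$-Wiener set. In particular $\capa A>0$, and Theorem \ref{main} applies.

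Let $A$ be $d$-regular. The upper bound for $\HH_d$ gives $\HH_d(E)\leqslant C\HH_d^\infty(E)$ for $E\subset A$. So the second condition in \eqref{content} holds, uniformly in $y$. For $r\leqslant1$, the set $A$ splits into at most $Cr^{-d}$ Borel pieces of diameter less than $r$. By the Cauchy--Schwarz inequality, every probability measure satisfies $(\mu\times\mu)\{|x-z|<r\}\geqslant r^d/C$. Integrating over the level sets of $f$, we get $I(\mu)\geqslant(d/C)\int_0^1f(t)t^{d-1}\dd t$. Thus $\capa A>0$ implies the first condition.
\end{proof}

\section{Proof of Theorem \ref{riesz} and Theorem \ref{holder}}\label{secriesz}
\begin{proof}[Proof of Theorem \ref{riesz}]
If $p=1$, regard $A$ as a subset of $\R^2$. We use the following classical facts for this range of $s$, see \cite[Chapters I and II]{Lan}.
\begin{itemize}
\item The equilibrium measure $\mu_A$ is the only probability measure on $A$ with energy $V:=1/\capa A$.
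\item $U_s^{\mu_A}\leqslant V$ on $\R^p$, with equality q.e.\ on $A$.
\item (Domination principle.) If $I(\sigma)<\infty$ and $U_s^\sigma\leqslant U_s^\mu$ holds $\sigma$-almost everywhere, then it holds on all of $\R^p$.
\end{itemize}
We also use that $\Delta|x|^{-s}=s(s+2-p)|x|^{-s-2}>0$ for $x\ne0$.

By \eqref{qinf}, $P_s^*(\mu_A)=V$, and every probability measure $\nu$ satisfies
$$
P_s^*(\nu)\leqslant\int U_s^\nu\dd\mu_A=\int U_s^{\mu_A}\dd\nu\leqslant V.
$$
So $T_s(A)=V$. Suppose that $P_s^*(\nu)=V$. Then $\nu$ is carried by $\{U_s^{\mu_A}=V\}$. This set lies in $S:=\supp\mu_A$, because $U_s^{\mu_A}$ has positive Laplacian off $S$ and so has no maximum there. Also $U_s^\nu=V$ almost everywhere with respect to $\mu_A$, so $U_s^\nu\leqslant V$ on $S$ by lower semi-continuity. Hence $I(\nu)\leqslant V$ and $\nu=\mu_A$. The first assertion now follows from Theorem \ref{general}(b).

On an $f$-Wiener set $P_s$ is continuous by Theorem \ref{main}, and a continuous $P_s$ attains its maximum. Assume, conversely, that the continuous problem has a solution. It must be $\mu_A$, so $U_s^{\mu_A}=V$ everywhere on $A$. For any $\mu$, the domination principle gives $U_s^\mu\geqslant V^{-1}P_s^*(\mu)U_s^{\mu_A}$ on $\R^p$. Hence $P_s=P_s^*$, and $P_s$ is continuous.

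Fix $y\in A$. Theorem \ref{general}(c) supplies probability measures $\sigma_n$ with bounded potentials such that
\begin{equation}\label{dom}
U_s^{\sigma_n}(x)\leqslant(1+1/n)|x-y|^{-s}
\end{equation}
on $A$. By domination, \eqref{dom} holds on $\R^p$. Let $R>\diam A$, and let $H(z)$ be the mean of $|x-z|^{-s}$ over the sphere $|x-y|=R$. In $B(y,R)$ the function $H$ is radial and has positive Laplacian, so $H(z)>H(y)=R^{-s}$ for $z\ne y$. Averaging \eqref{dom} over the sphere gives $\int H\dd\sigma_n\leqslant(1+1/n)H(y)$. Therefore $\sigma_n\wto\delta_y$.

Suppose that $\sum\gamma_k(y)<\infty$. Take $m$ as in \eqref{tail} and put $\mu:=\sum_{k\geqslant m}\lambda_k$. This is a finite measure with $U_s^\mu(y)\leqslant1/3$, and $U_s^\mu\geqslant1$ q.e.\ on $A\cap B(y,2^{-m})$. By \eqref{dom},
$$
\sigma_n(B(y,2^{-m}))\leqslant\int U_s^\mu\dd\sigma_n\leqslant(1+1/n)U_s^\mu(y)\leqslant2/3 .
$$
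This contradicts $\sigma_n\wto\delta_y$.
\end{proof}

Consider the cusp \eqref{cusp} with $1<s<2$; it has positive capacity. The set $A_k(0)$ is covered by $O(2^k)$ squares $Q$ of side $4^{-k}$. Since $U_s^{\lambda_k}\leqslant1$ on $\supp\lambda_k$, each square has $\lambda_k(Q)\leqslant(\diam Q)^s$. Hence $\gamma_k(0)=O(2^{k(1-s)})$. The series converges, and Theorem \ref{riesz} shows that the continuous problem has no solution.

\begin{proof}[Proof of Theorem \ref{holder}]
For $f(t)=t^{-s}$ the ratio $a_m/R_m$ in Lemma \ref{thick} is constant. So $\sum_{k\leqslant n}\gamma_k(y)\geqslant c'n-C'$, with $c'>0$ and $C'$ independent of $y$.

Let $\mu,\nu$ be probability measures, and choose $y$ with $U_s^\nu(y)=P_s(\nu)$. For $\delta=2^{-n-2}$, the function $\max(|\cdot-y|,\delta)^{-s}$ has Lipschitz constant $s\delta^{-s-1}$, and its integral against $\nu$ is at most $P_s(\nu)$. Applying \eqref{mazya} with $M=P_s(\mu)\leqslant T_s(A)$, we obtain
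$$
P_s(\mu)-P_s(\nu)\leqslant Ce^{-cc'n}+C2^{n(s+1)}\,\mathrm W_1(\mu,\nu),\qquad n\geqslant1 .
$$
For small $\mathrm W_1(\mu,\nu)>0$, choose $2^{-n}$ comparable to $\mathrm W_1(\mu,\nu)^{1/(2s+2)}$. Since $\mu$ and $\nu$ can be interchanged and $P_s$ is bounded on probability measures, the H\"older estimate follows.

Now let $\mu$ solve the continuous problem. Split $A$ into $O(r^{-p})$ Borel pieces of diameter at most $r$. Move the mass of each piece to one of its points, and round these masses up or down to multiples of $1/N$, keeping their sum equal to one. The resulting $N$-point measure $\nu_N$ has $\mathrm W_1(\mu,\nu_N)\leqslant r+Cr^{-p}/N$. Take $r=N^{-1/(p+1)}$.
\end{proof}

\section{Proof of Theorem \ref{nodoubling}}
For $k\geqslant0$ put $a_k:=2^{(k+2)^2}$ and $b_k:=\sum_{j<k}a_j$. Then $1+b_k\leqslant2\cdot2^{(k+1)^2}$, so
\begin{equation}\label{third}
\sum_{k\geqslant0}\frac{1+b_k}{a_k}\leqslant\frac13 .
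\end{equation}
Choose integer powers of ten $1=r_0>r_1>\cdots$ such that
$$
a_{k+1}r_{k+1}\leqslant a_kr_k/100,\qquad h(r_{k+1})\geqslant2a_{k+1}.
$$
Both profiles below are the sum of a positive function bounded by $1$ and a series $\sum a_k\phi_k$. Here $\phi_k$ is smooth and non-increasing, equals $1$ near $0$, and vanishes on $[r_k,\infty)$. For $r_{k+1}\leqslant t<r_k$ and $k\geqslant1$ we then have $f(t)\leqslant1+b_{k+1}\leqslant2a_k\leqslant h(t)$. Also $\int_0^1f\leqslant1+\sum a_kr_k<\infty$. By Lemma \ref{thick}, both sets are $f$-Wiener sets, and in particular have positive capacity.

\begin{proof}[Proof of \textup{(a)}]
Let $\phi_k=1$ on $[0,r_k-r_{k+1}]$, and set
$$
f(t):=e^{-t}+\sum_k a_k\phi_k(t),\qquad\mu:=\sum_k a_k^{-1}\delta_{r_k}.
$$
On $[r_{k+1},r_k]$ the $k$-th atom alone gives $U_f^\mu\geqslant1$. Thus $P_f^*(\mu)\geqslant1$ by \eqref{qinf}. But $f(r_k)\leqslant1+b_k$, so $U_f^\mu(0)\leqslant1/3$ by \eqref{third}. Hence $P_f\ne P_f^*$.
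\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Consider the segments $J:=[1,1.1]\times\{0\}$, $G^+:=\{1\}\times[0.8,0.9]$ and $G^-:=\{1\}\times[-0.9,-0.8]$. Put $G:=G^+\cup G^-$ and
$$
A:=\{0\}\cup\bigcup_{n\geqslant0}10^{-n}(J\cup G).
$$
This set is compact and $1$-regular. Let $\phi_k=1$ on $[0,r_k-8r_{k+1}]$ and $\phi_k=0$ on $[r_k-2r_{k+1},\infty)$; note that $r_k-8r_{k+1}\geqslant0.92r_k$. Set $f_0:=\sum a_k\phi_k$ and $f:=1+f_0$. In this proof $U^\tau$ means $U_{f_0}^\tau$.

\smallskip
\noindent\textbf{Step 1.} \emph{Values of the kernel.}

Let $J_k:=r_kJ$, $G_k^\pm:=r_kG^\pm$, $G_k:=r_kG$ and $\xi_k:=(r_k,0)\in J_k$. Let $Q_k$ be the part of $A$ where the first coordinate is at most $1.1r_k$. Put $E_k:=Q_k\setminus Q_{k+1}$ and $L_k:=Q_k\setminus(J_k\cup G_k)$. Then
$$
Q_{k+1}\subset L_k\subset[0,0.11r_k]\times[-0.09r_k,0.09r_k].
$$
The function $\phi_k(|x-z|)$ equals
\begin{align*}
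&1\ \text{ on }\ L_k\times L_k,\quad J_k\times(J_k\cup G_k),\quad\{\xi_k\}\times(L_k\setminus Q_{k+1});\\
&0\ \text{ on }\ G_k^+\times G_k^-,\quad G_k\times L_k,\quad J_k\times Q_{k+1},\quad Q_k\times(A\setminus Q_k).
\end{align*}
Indeed, on the first two products the distances are below $0.91r_k$. For the third, write $z=\rho(u,v)$ with $(u,v)\in J\cup G$ and $10r_{k+1}\leqslant\rho\leqslant r_k/10$. Then
$$
|\xi_k-z|^2\leqslant r_k^2-2r_k\rho+1.81\rho^2\leqslant(r_k-0.9\rho)^2\leqslant(r_k-9r_{k+1})^2 .
$$
On the last four products the distances are at least $1.6r_k$, $1.1r_k$, $r_k-1.1r_{k+1}$ and $8.9r_k$, respectively.

Consequently, for $x\in E_j$, $z\in E_k$ and $i=\min(j,k)$, we have
$$
f_0(|x-z|)\geqslant b_i+a_i\phi_i(|x-z|),
$$
with equality if $j\ne k$ or $|x-z|\geqslant r_{i+1}$. Put $\beta_{jk}:=b_{\min(j,k)}$ for $j\ne k$, and $\beta_{kk}:=b_k+a_k$. We obtain
\begin{equation}\label{beta}
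f_0(|x-z|)=\beta_{jk}\ \text{ on }J_j\times G_k,\qquad f_0(|\xi_j-z|)\geqslant\beta_{jk}\ \text{ for }z\in E_k .
\end{equation}
Also $f_0(|x|)=b_k$ for $x\in J_k\cup G_k$.

\smallskip
\noindent\textbf{Step 2.} \emph{Two measures.}

By \eqref{third}, the map $(u_k)\mapsto\big(1-\sum_jb_{\min(j,k)}u_j/a_j\big)$ is a contraction, in the supremum norm, of the set of sequences with values in $[2/3,1]$. Its fixed point gives numbers $m_k=u_k/a_k$ with
$$
\sum_j\beta_{jk}m_j=1,\qquad 2/3\leqslant a_km_k\leqslant1\qquad(k\geqslant0).
$$
Let $\sigma_k$ be normalized length on $G_k$. Put $\mu:=\sum m_k\delta_{\xi_k}$ and $\sigma:=\sum m_k\sigma_k$; both have mass $m:=\sum m_k<\infty$. By \eqref{beta}, $U^\mu\geqslant1$ on $A\setminus\{0\}$, and $U^\sigma=1$ on $\bigcup J_k$. We claim that $U^\sigma<1$ on the rest of $A$.

If $x\in G_k$, then $U^{\sigma_j}(x)=\beta_{jk}$ for $j\neq k$. Since $\sigma_k(B(x,r_i))\leqslant10r_i/r_k$ for $i>k$,
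$$
U^{\sigma_k}(x)\leqslant b_k+\frac{a_k}2+\frac{10}{r_k}\sum_{i>k}a_ir_i<\beta_{kk},
$$
and so $U^\sigma(x)<1$.

If $x\in L_k\setminus Q_{k+1}$, then $U^{\sigma_j}(x)=b_j$ for $j\leqslant k$, and $U^{\sigma_j}(x)\leqslant b_k+a_k$ for $j>k$. Since $a_k\leqslant b_j$ for $j>k$, \eqref{third} gives
$$
U^\sigma(x)\leqslant1-a_km_k+a_k\sum_{j>k}m_j\leqslant1-\frac23+\frac13<1 .
$$
Finally, $U^\sigma(0)=\sum b_km_k\leqslant1/3$.

\smallskip
\noindent\textbf{Step 3.} \emph{There is no solution.}

By Theorem \ref{general}, $T_f(A)\geqslant P_f^*(\mu/m)\geqslant1+1/m$. If $\nu$ solved the continuous problem, then $\tau:=m\nu$ would satisfy $U^\tau\geqslant1$ on all of $A$. Then
$$
m\leqslant\int U^\tau\dd\sigma=\int U^\sigma\dd\tau\leqslant m .
$$
So $\tau$ is carried by $\bigcup J_k$, and $U^\tau=1$ at some point of each $G_k$. By \eqref{beta}, $a_k\tau(J_k)\leqslant1$. Therefore $U^\tau(0)=\sum b_k\tau(J_k)\leqslant1/3$, a contradiction.
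\end{proof}

\begin{remark}
A finite union of $f$-Wiener sets is an $f$-Wiener set. Hence the closing remark of \cite{RSV}, on unions of regular sets of different dimensions, holds without any separation between the pieces.

For $0<s\leqslant p-2$ the weights cannot be removed from Theorem \ref{main}. Let $A$ be the unit sphere together with its center, and let $\sigma$ be normalized surface measure. Superharmonicity gives $U_s^\sigma(x)\leqslant|x|^{-s}$, so $U_s^\mu(0)\geqslant\int U_s^\mu\dd\sigma\geqslant P_s^*(\mu)$. At points of the sphere, Theorem \ref{minpr}(a) and Lemma \ref{thick} apply. Thus $P_s$ is continuous, although $A$ has an isolated point. In this range the exact unweighted criterion is Theorem \ref{general}(c).

We do not claim that the exponents in Theorem \ref{holder} are optimal. The weight built in the proof of Theorem \ref{main} need not be symmetric, and the profile in Theorem \ref{nodoubling}(b) is not strictly decreasing.
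\end{remark}

\end{document}
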